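\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pa}{\partial}
\newcommand{\tp}{\widetilde{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\oK}{\overline{K}}
\newcommand{\oP}{\overline{\Phi}}
\newcommand{\bn}[1]{\|#1\|_{\partial}}
\DeclareMathOperator{\curl}{curl}

\title[Relativistic liquid bodies by a delay method]{On the construction of relativistic liquid bodies by a delay method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

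\begin{abstract}
We give a short proof of local existence and uniqueness, without loss of derivatives, for a relativistic liquid with free boundary in a given spacetime. We delay the coefficients in time and let a little fluid flow out through the boundary. The approximate problem is then solved by finitely many classical linear problems, and the dissipation from the outflow absorbs the errors from the delay.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $g$ be a given Lorentz metric on $[0,T_*]\times M$, where $M$ is covered by one coordinate system $(x^1,x^2,x^3)$ and the level sets of the time function $t=x^0$ are spacelike. Greek indices run from $0$ to $3$ and Latin indices from $1$ to $3$. A perfect fluid in this spacetime has a future-directed unit timelike velocity $u$, a mass density $n$, an energy density $\rho$ and a pressure $p$, subject to
\[
\nabla_\mu\big((\rho+p)u^\mu u^\nu+p\,g^{\mu\nu}\big)=0,\qquad \nabla_\mu(nu^\mu)=0 .
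\]
We take the fluid to be barotropic, so that $\rho=E(n)$ and $p=P(n)$ for smooth functions with $nE'=E+P$. At the densities taken by the initial data, up to and including the boundary, we assume
\begin{equation}\label{eos}
n>0,\qquad \rho+p>0,\qquad 0<\eta^2\le 1,\qquad\text{where } \eta^2=dp/d\rho .
\end{equation}
Put $\sigma=((\rho+p)/n)^2$, $V=\sqrt{\sigma}\,u$ and $e(\sigma)=\log(n/\sqrt\sigma)$. The equations of motion become (see \cite{C95})
\begin{equation}\label{euler}
V^\nu\nabla_\nu V_\mu+\tfrac12\pa_\mu\sigma=0,\qquad V^\nu\pa_\nu e(\sigma)+\nabla_\mu V^\mu=0,\qquad\text{in }\D_t,
\end{equation}
where $\D_t$ is the region filled by the fluid at time $t$. Note that $\sigma=-g(V,V)$ and $2\sigma e'=\eta^{-2}-1$. On $\Lambda=\bigcup_t\{t\}\times\pa\D_t$, with outward unit normal $\mathcal N$, we require
\begin{equation}\label{bc}
p=0,\qquad g(\mathcal N,V)=0 .
\end{equation}
The stability condition for this problem is the Taylor sign condition
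\begin{equation}\label{taylor}
\nabla_{\mathcal N}\,p\le -c<0\qquad\text{on }\pa\D_t .
\end{equation}
The equations determine the time derivatives of a solution at $t=0$. For data in $H^r$ the compatibility conditions are
\begin{equation}\label{compat}
(V^\mu\pa_\mu)^k(\sigma-\sigma_b)\big|_{t=0}\in H^1_0(\D_0),\qquad 0\le k\le r-1,
\end{equation}
where $\sigma_b$ is the value of $\sigma$ at $p=0$.

By an \emph{$H^r$ solution} on $[0,T_0]$ we mean a solution of \eqref{euler}--\eqref{bc} which is $C^1$ on the compact tube $\bigcup_t\{t\}\times\overline{\D_t}$, with $\Lambda$ of class $C^1$ and $\sup_t\|(u,\rho)(t)\|_{H^r(\D_t)}<\infty$.

\begin{theorem}\label{main}
Let $r\ge4$ be an integer and suppose that
\begin{equation}\label{metric}
g_{\mu\nu},\ \pa_i g_{\mu\nu}\in W^{r,\infty}_{\rm loc}([0,T_*]\times M),\qquad i=1,2,3.
\end{equation}
Let $\D_0\Subset M$ be a domain with smooth boundary, and let $\mathring u,\mathring\rho\in H^r(\D_0)$ be initial data satisfying \eqref{eos}, \eqref{taylor} and \eqref{compat}. Then for some $0<T_0\le T_*$ the problem \eqref{euler}--\eqref{bc} has a unique $H^r$ solution on $[0,T_0]$ with these data. It satisfies \eqref{taylor} on $[0,T_0]$ with $c/2$ in place of $c$.
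\end{theorem}

If the equation of state is only given for $p\ge0$, we extend $E$ smoothly and put $P=nE'-E$. When the initial pressure is positive in $\D_0$ it stays positive, and the extension plays no role.

Theorem \ref{main} contains the main theorem of Ginsberg and Lindblad \cite[Theorem 1.1]{GL21}. There $r\ge10$, the sound speed is close to $1$, $\D_0$ is diffeomorphic to a ball, and \eqref{compat} is also imposed for $k=r$. Their bounds on $\pa_t^kg$ in $C^{r-k+2}$, $k\le r$, imply \eqref{metric}.

Trakhinin \cite{T09} constructed relativistic liquid bodies by Nash--Moser iteration, with loss of derivatives. A priori estimates are due to Oliynyk \cite{O17} and Ginsberg \cite{G19}. Oliynyk \cite{O19} proved existence using a system of wave equations and propagation of constraints. Miao, Shahshahani and Wu \cite{MSW} gave a simpler wave formulation for irrotational fluids with $\eta=1$ in Minkowski space. It was extended to the Einstein equations in \cite{MS} and to general barotropic fluids in \cite{HHM}, using norms in which a time derivative counts as half a space derivative. The proof in \cite{GL21}, which is the closest to ours, uses the tangential smoothing of Coutand and Shkoller \cite{CS07}. For Newtonian liquids see \cite{L05,CHS,GLL} and the recent work of Luo and Zhang \cite{LZ26}. The latter obtains continuous dependence and a lower regularity threshold, by a regularized time discretization in the spirit of \cite{IPTT}.

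The a priori estimate for exact solutions is well understood, and we borrow its ingredients. These are Alinhac's good unknown \cite{A89}, the boundary energy of Christodoulou and Lindblad \cite{CL00} in the form it takes in \cite{T09,GL21}, and the recovery of normal derivatives from the curl, as in \cite{S86,L05,GL21}. The difficulty is to find solvable approximate problems which inherit this estimate. We combine two old devices. One is the use of a delay, which goes back to Tonelli \cite{To28} and appears for the Navier--Stokes equations in \cite{CKN}. The other is a small transport term which makes the boundary noncharacteristic, as in Schochet's treatment of a rigid wall \cite{S86}. To our knowledge the combination is new.

The resulting proof has no nonlinear iteration, no commutators with smoothing operators or fractional derivatives, and no elliptic boundary value problems. It also needs no correction of the data to restore compatibility. Besides standard facts about Sobolev spaces and Borel's lemma, we quote only the classical existence theorem for linear symmetric systems with smooth coefficients and noncharacteristic boundary, Theorem \ref{linear}. We now describe the argument.

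\subsection{The delay and the outflow}
Let $v^i=V^i/V^0$. Instead of the Lagrangian coordinates, given by $\pa_tx=v$, we use essentially
\[
\pa_tx(t,y)=v(t-\delta,y)-\ve\nu(y),\qquad 0<\delta\le\ve^2,
\]
where $\nu$ extends the outward normal of $\D_0$. We also evaluate all coefficients of the equations at time $t-\delta$. On a time interval of length $\delta$ the domain and the coefficients are then known in advance, so the problem is linear. Because of the term $-\ve\nu$, fluid leaves the domain at speed about $\ve$. This makes the linear problem noncharacteristic and strictly dissipative.

\subsection{The energy estimate}
Let $W$ be the good unknown for $r$ tangential derivatives, and let $\bn{W}$ be its $L^2$ norm on the lateral boundary up to time $t$. For an exact solution the energy flux through the boundary is, to leading order, the time derivative of a quantity which is positive by \eqref{taylor}. Our modifications disturb this identity by terms of size $(\delta+\ve t+\ve^2)\bn{W}^2$, which the energy does not control. But the outflow contributes $\ve\bn{W}^2$ with the good sign, and this absorbs them. It also absorbs an error of size $\ve$ in the boundary value of the pressure. We use that freedom to make mollified data compatible.

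\subsection{Comparison with the Newtonian case}
The Newtonian equations for the enthalpy $h$ and velocity $v$ have the form \eqref{sys} below, with $q=h$, $w=v$, $\alpha=d\log\rho/dh$, $\beta=0$, $\gamma=1$ and $K^{ij}=\delta^{ij}$. The proof therefore covers them too, for any positive sound speed, and section \ref{sec:wave} is then not needed.

In section \ref{sec:uniform} we set up the delayed problem and prove the uniform bound. In section \ref{sec:exist} we deduce Theorem \ref{main}. The appendices contain the product estimates, the linear theorem and the approximation of the data.

\section{Uniform energy estimates for the delayed problem}\label{sec:uniform}

\subsection{The equations as a symmetric system}
We use the unknown
\[
U=(q,w),\qquad q=\tfrac12(\sigma-\sigma_b),\qquad w_i=V_i .
\]
The remaining component $V_0$ is determined by $g(V,V)=-\sigma$ and $V^0>0$, and is a smooth function of $(g,U)$. Put
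\[
\gamma=V^0,\qquad v^i=V^i/\gamma,\qquad D=\pa_t+v^i\pa_i,\qquad \theta^i=dx^i-v^idt,
\]
and write $\langle\cdot,\cdot\rangle$ for the $g$-inner product of one-forms. We claim that \eqref{euler} is equivalent to
\begin{equation}\label{sys}
\alpha Dq+\beta^i\pa_iq+K^{ij}\pa_iw_j=f_0,\qquad \gamma Dw_i+\pa_iq=f_i,
\end{equation}
where
\[
\alpha=2e'-\gamma^{-2}g^{00},\qquad \beta^i=-2\gamma^{-2}\langle dt,\theta^i\rangle,\qquad K^{ij}=\gamma^{-1}\langle\theta^i,\theta^j\rangle,\qquad f_i=-\tfrac12\pa_ig^{\mu\nu}V_\mu V_\nu,
\]
and $f_0$ is linear in the first derivatives of $g$, with coefficients smooth in $(g,U)$.

Indeed, the second equation in \eqref{sys} is the spatial part of the first equation in \eqref{euler}. The time component follows from it, because the contraction of that equation with $V^\mu$ is an identity. Next, a variation $(\dot q,\dot w)$ of $U$ at fixed $g$ satisfies $V^\mu\dot V_\mu=-\dot q$. Since $\theta^i(V)=0$, it changes the one-form $V$ and the velocity $v$ by
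\begin{equation}\label{var}
\dot V=-\gamma^{-1}\dot q\,dt+\dot w_j\theta^j,\qquad \dot v^i=\gamma^{-1}\langle\theta^i,\dot V\rangle .
\end{equation}
Modulo terms linear in $\pa g$ we therefore have
\[
\nabla_\mu V^\mu=\langle dt,DV\rangle+\langle\theta^i,\pa_iV\rangle
=-\gamma^{-1}g^{00}Dq+\langle dt,\theta^i\rangle\big(Dw_i-\gamma^{-1}\pa_iq\big)+\gamma K^{ij}\pa_iw_j .
\]
Adding $V^\nu\pa_\nu e=2e'\gamma Dq$, substituting for $Dw_i$ and dividing by $\gamma$ gives the first equation in \eqref{sys}.

The matrix $K$ is symmetric, and it is positive definite because the $\theta^i$ annihilate a timelike vector. We write $K(X,Y)=K^{ij}X_iY_j$. By \eqref{var},
\begin{equation}\label{dv}
\pa v^i/\pa w_j=K^{ij}.
\end{equation}
Let $\Omega=\D_0$ and let $\mathring U\in H^r(\Omega)$ be the data. Since $g^{00}<0$, and $e'\ge0$ on the data, we can fix a neighborhood $\cO$ of $\{(0,y,\mathring U(y)):y\in\overline\Omega\}$ in which $\alpha$, $\gamma$ and $K$ are uniformly positive.

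The letter $\Phi$ will stand for any of the \emph{coefficients} $\alpha,\beta^i,\gamma,K^{ij},v^i,f_i,f_0$. As functions of $(t,x,U)$ they belong to $W^{r,\infty}(\cO)$ by \eqref{metric}, except for $f_0$, which contains $\pa_tg$. For this one we have $f_0,\pa_xf_0,\pa_Uf_0\in W^{r-1,\infty}(\cO)$.

\subsection{Lagrangian coordinates}
From now on $x$, $U$ and $\Phi=\Phi(t,x,U)$ are functions of $(t,y)$ with $y\in\overline\Omega$, and $\pa_t$ is taken at fixed $y$. Extend the outward Euclidean unit normal of $\Omega$ to a smooth vector field $\nu$ on $\overline\Omega$, and put
\[
\tp_i=\frac{\pa y^l}{\pa x^i}\frac{\pa}{\pa y^l},\qquad N_i=\nu_l\frac{\pa y^l}{\pa x^i},\qquad \pa_\nu=\nu^l\frac{\pa}{\pa y^l},\qquad a=-\pa_\nu q\big|_{\pa\Omega}.
\]
For $\ve\ge0$, in the coordinates defined by $\pa_tx=v-\ve\nu$, $x(0,y)=y$, the material derivative is
\begin{equation}\label{Ddef}
D=\pa_t+\ve\nu^k\tp_k ,
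\end{equation}
which we take as the definition of $D$ from here on. The equations read
\begin{equation}\label{lag}
\pa_tx=v-\ve\nu,\qquad \alpha Dq+\beta^i\tp_iq+K^{ij}\tp_iw_j=f_0,\qquad \gamma Dw_i+\tp_iq=f_i .
\end{equation}
The free boundary problem is \eqref{lag} with $\ve=0$ and $q=0$ on $\pa\Omega$. In that case $dq=-aN_i\theta^i$ on $\Lambda$, and since $dp/dq=n/\sqrt\sigma$,
\begin{equation}\label{taylor2}
\nabla_{\mathcal N}\,p=-a\,n\big(\gamma K(N,N)/\sigma\big)^{1/2}.
\end{equation}
So \eqref{taylor} gives $a>0$ at $t=0$. Since $V^\mu\pa_\mu=\gamma D$, the conditions \eqref{compat} say that $\pa_t^kq|_{t=0}$, computed from \eqref{lag} with $\ve=0$, vanishes on $\pa\Omega$ for $k\le r-1$.

\subsubsection{Vector fields and norms}
We write $\pa$ for any derivative in $(t,y)$. The tangential vector fields are
\[
\T=\{\pa_t,S_1,S_2,S_3\},\qquad S_l=\pa/\pa y^l-\nu_l\pa_\nu,
\]
and $T^I$ is a product of $|I|$ of them. At time $t$ we use the norms
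\[
\|h\|_k=\sum_{|\mathbf m|\le k}\|\pa^{\mathbf m}h(t)\|_{L^2(\Omega)},\qquad \bn{h}=\|h\|_{L^2((0,t)\times\pa\Omega)} .
\]
Note that $\|h\|_k$ includes time derivatives. It bounds the derivatives of order at most $k-2$ pointwise. The letter $C_0$ denotes constants which depend only on $r$, $\Omega$, $g$, the equation of state and the data.

\subsection{The delayed problem}
We start from a smooth formal solution. The following lemma is proved in section \ref{sec:data}.

\begin{lemma}\label{data}
For small $\ve>0$ there are smooth metrics $g_\ve$, and functions $x^*,U^*\in C^\infty(\R\times\overline\Omega)$ and $b\in C^\infty([0,\infty)\times\pa\Omega)$ depending on $\ve$, with the following properties.
\begin{enumerate}
\item[(i)] Near $[0,T_*/2]\times\overline\Omega$ the $g_\ve$ satisfy \eqref{metric} uniformly and converge to $g$ in $C^1$. Each is also defined for slightly negative $t$, with the same bounds.
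\item[(ii)] $(x^*,U^*)$ solves \eqref{lag}, for the metric $g_\ve$, to infinite order at $t=0$, and
\[
x^*(0,y)=y,\qquad \|U^*(0)-\mathring U\|_{H^r(\Omega)}\le\ve,\qquad \|x^*(0)\|_{r+1}+\|U^*(0)\|_r\le C_0 .
\]
\item[(iii)] $b=q^*$ on $\pa\Omega$ for $t$ near $0$, and $\|b\|_{H^r((0,\infty)\times\pa\Omega)}\le C_0\ve$.
\end{enumerate}
\end{lemma}

Until we pass to the limit, the coefficients are those of $g_\ve$. Let $\Phi^*\in C_c^\infty(\R\times\overline\Omega)$ be $\Phi(t,x^*,U^*)$ times a cutoff in $t$ which equals $1$ near $0$. Choose $\delta>0$ with
\begin{equation}\label{delta}
\delta\le\ve^2,\qquad \delta\|\Phi^*\|_{C^{r+1}}\le\ve\quad\text{for all }\Phi,
\end{equation}
and so small that on $[-\delta,\delta]$ the cutoff equals $1$, $(t,x^*,U^*)\in\cO$ and $\|x^*\|_r+\|U^*\|_r\le C_0$. We prescribe $(x,U)=(x^*,U^*)$ for $-\delta\le t\le0$. For $t\ge0$ we define the delayed coefficients
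\begin{equation}\label{delay}
\oP(t,y)=\Phi(t-\delta,y)+\Phi^*(t,y)-\Phi^*(t-\delta,y).
\end{equation}
The difference of the last two terms is at most $C_0\ve$ in $C^r$. It is included so that $\oP=\Phi^*$ on $[0,\delta]$. The \emph{delayed problem} is
\begin{gather}
\pa_tx=\bar v-\ve\nu,\label{dx}\\
\bar\alpha Dq+\bar\beta^i\tp_iq+\oK^{ij}\tp_iw_j=\bar f_0,\qquad \bar\gamma Dw_i+\tp_iq=\bar f_i,\qquad q|_{\pa\Omega}=b,\label{dU}
\end{gather}
for $t\ge0$, with $D$ as in \eqref{Ddef}. For $W=(Q,Z)$ with values in $\R\times\R^3$ let
\[
\cL W=\Big(\bar\alpha DQ+\bar\beta^i\tp_iQ+\oK^{ij}\tp_iZ_j,\ \ \oK^{ij}\big(\bar\gamma DZ_j+\tp_jQ\big)\Big)=A^0\pa_tW+A^i\tp_iW .
\]
The equations in \eqref{dU} are $\cL U=F$, where $F=(\bar f_0,\oK^{ij}\bar f_j)$. The matrices $A^0=\operatorname{diag}(\bar\alpha,\bar\gamma\oK)$ and $A^i$ are symmetric. In the coordinates $(t,y)$ the boundary matrix is $N_iA^i$, and
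\begin{equation}\label{flux}
W\cdot N_iA^iW=\ve(\nu\cdot N)\,W\cdot A^0W+(\bar\beta\cdot N)Q^2+2Q\,\oK(N,Z).
\end{equation}

\subsection{A priori bounds for the delayed problem}
The rest of this section proves the following.

\begin{prop}\label{uniform}
There is a constant $C_0$ such that for every $R$ there are $T_0,\ve_0>0$ with the following property. Let $0<\ve\le\ve_0$ and $0\le t_1\le T_0$. If $(x,U)\in C^\infty([-\delta,t_1]\times\overline\Omega)$ solves the delayed problem and
\begin{equation}\label{boot}
\|x\|_r+\|U\|_r\le R\qquad\text{on }[0,t_1],
\end{equation}
then $\|x\|_r+\|U\|_r\le C_0$ on $[0,t_1]$.
\end{prop}

The letter $C$ denotes constants which may also depend on $R$. Neither $C_0$ nor $C$ depends on $\ve$, $\delta$ or $t_1$. We take $T_0\le T_*/2$, and $T_0+\ve_0$ so small that $C(t+\ve)\le1$ for each of the finitely many constants $C$ below. We write $O_k(1)$ for a term with $\|\cdot\|_k\le C$, and $O(h)$ for a term bounded pointwise by $C|h|$. Products, commutators and compositions are estimated by Lemma \ref{calculus}.

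\subsubsection{Control of the coefficients}
\begin{lemma}\label{coeff}
Assume \eqref{boot}. Let $t_2=\min(t_1+\delta,T_0)$, and define $\oP$ and $x$ on $[0,t_2]$ by \eqref{delay} and \eqref{dx}. Then on $[0,t_1]$,
\begin{equation}\label{c1}
\|U\|_{r-1}\le C_0,\quad \|U-\mathring U\|_{C^1(\overline\Omega)}\le C(t+\ve),\quad a\ge 1/C_0,\quad |\oP-\Phi|+|\pa(\bar v-v)|\le C\ve,
\end{equation}
and on $[0,t_2]$,
\begin{gather}
\|\oP\|_{r-1}+\|x\|_r\le C_0,\qquad \|x-y\|_{C^1(\overline\Omega)}\le Ct,\qquad \bar\alpha,\ \bar\gamma,\ \oK\ge1/C_0,\label{c2}\\
\|\pa_tx\|_r+\|\pa_y\bar f_0\|_{r-1}\le C,\qquad \|\oP\|_r\le C\quad\text{for }\Phi\ne f_0 .\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{boot}, the derivatives of $(x,U)$ of order at most $r-1$ differ from their initial values by at most $Ct$ in $L^2$. Since $r-1\ge3$, this gives the first three bounds in \eqref{c1} and shows that $(t,x,U)\in\cO$. The bounds claimed for $\oP$ in \eqref{c2}--\eqref{c3} therefore hold for $\Phi$ on $[-\delta,t_1]$, and they pass to $\oP$ by \eqref{delta}--\eqref{delay}. The last bound in \eqref{c1} holds because $|\pa_t\Phi|+|\pa_t\pa v|\le C$ and $\delta\le\ve$. Finally, \eqref{dx} gives $\|\pa_tx\|_r\le C$, and integrating in time gives the bounds for $x$.
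\end{proof}

In particular $\|\pa y/\pa x\|_{r-1}\le C_0$, and $\nu\cdot N\ge1/2$ on $\pa\Omega$. The coefficients of $\cL$, $D$ and $\tp$ in the coordinates $(t,y)$ are bounded by $C_0$ in $\|\cdot\|_{r-1}$, and hence in $C^1$.

\subsubsection{The lowest-order energy estimate}
The next lemma allows $\ve=0$ and any weight $a$, since we use it again for uniqueness.

\begin{lemma}\label{energy}
Let $\ve\ge0$. Suppose that $a$ and the coefficients of $\cL$ have Lipschitz norm at most $C$ in $(t,y)$, that $A^0\ge1/C_0$, and that $a,\,\nu\cdot N\ge1/C_0$ on $\pa\Omega$. Let $W=(Q,Z)$ and $\psi$ be Lipschitz functions with
\begin{equation}\label{linbc}
Q=a\psi+G_1,\qquad \pa_t\psi=\oK(N,Z)+G_2\qquad\text{on }\pa\Omega .
\end{equation}
Then $\E=\int_\Omega W\cdot A^0W\,dy+\int_{\pa\Omega}a\psi^2\,dS$ satisfies
\[
\E(t)+\frac{\ve}{C_0}\bn{W}^2\le\E(0)+C\int_0^t\big(\E+\|\cL W\|_0^2\big)\,ds+C\big(\bn{G_1}^2+\bn{G_2}^2+\bn{G_1}\bn{W}\big).
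\]
\end{lemma}

\begin{proof}
Integrating $2W\cdot\cL W$ by parts gives
\[
\frac{d}{dt}\int_\Omega W\cdot A^0W\,dy+\int_{\pa\Omega}W\cdot N_iA^iW\,dS\le C\big(\|W\|_0^2+\|\cL W\|_0^2\big).
\]
In \eqref{flux} the first term is at least $\ve|W|^2/C_0$ and the second is $O(\psi^2+G_1^2)$. The third is
\[
2Q\,\oK(N,Z)=\pa_t(a\psi^2)-(\pa_ta)\psi^2-2a\psi G_2+2G_1\oK(N,Z).
\]
Now integrate in time.
\end{proof}

\subsection{Higher order equations}
Let $|I|=r$ and $T^I\ne\pa_t^r$. Put $\xi=T^Ix$ and introduce the good unknown
\[
W=(Q,Z)=T^IU-\xi^k\tp_kU .
\]
We claim that
\begin{equation}\label{LW}
\|\cL W\|_0\le C .
\end{equation}
Apply $T^I$ to the identity $\pa_yU=(\pa_yx^k)\tp_kU$. A term with $j$ derivatives on the first factor and $r-j$ on the second, $1\le j\le r-1$, lies in $H^{r-1-j}\cdot H^{j-1}\subset L^2$. The commutator $[T^I,\pa_y]$ has order $r$. Hence
\[
\pa_yT^IU=(\pa_yx^k)T^I\tp_kU+(\pa_y\xi^k)\tp_kU+O_0(1).
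\]
We have $|\pa\tp U|\le C$, and $\xi,\pa_t\xi=O_0(1)$ by \eqref{c2}--\eqref{c3}. It follows that
\[
T^I\tp_iU=\tp_iW+O_0(1),\qquad T^I\pa_tU=\pa_tW+O_0(1).
\]
Since $\|A^\mu\|_r\le C$, applying $T^I$ to $\cL U=F$ gives $\cL W=T^IF+O_0(1)$. Finally $T^IF=O_0(1)$ by \eqref{c3}, because $T^I$ contains a space derivative. This proves \eqref{LW}.

\subsection{Higher order energies}\label{sec:higher}
We now put the boundary conditions for $W$ in the form \eqref{linbc}.

\subsubsection{The displacement without delay}
Define
\[
\zeta(t)=\xi(t)+\int_0^\delta T^I(v-v^*)(t-s)\,ds .
\]
Since $v=v^*$ for $t\le0$, we get from \eqref{delay} and \eqref{dx} that
\begin{equation}\label{zeta}
\pa_t\zeta=T^Iv-\ve T^I\nu,\qquad \zeta(0)=\xi(0).
\end{equation}
By Lemma \ref{data}(ii), $\xi(0)$ is bounded by $C_0$ in $H^1(\Omega)$, and so in $L^2(\pa\Omega)$. Minkowski's inequality and \eqref{delta} give
\begin{equation}\label{zeta1}
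\bn{\zeta-\xi}\le\delta\bn{T^Iv}+C_0\ve,\qquad \bn{\zeta}\le C_0+t\bn{T^Iv}.
\end{equation}
By the chain rule for $v(t,x,U)$, \eqref{dv} and Lemma \ref{calculus}(iii),
\begin{equation}\label{goodv}
T^Iv^i-\xi^k\tp_kv^i=K^{ij}Z_j+(\pa_qv^i)Q+\mathcal R^i,\qquad \|\mathcal R\|_{L^2(\pa\Omega)}\le C .
\end{equation}
Thus $\bn{T^Iv}\le C(1+\bn{W}+\bn{\xi})$. By \eqref{zeta1}, $\bn{\xi}\le C_0+(t+\delta)\bn{T^Iv}$. Since $t+\delta$ is small, it follows that $\bn{T^Iv}\le C(1+\bn{W})$. We insert this in \eqref{zeta1} and use $\delta\le\ve^2$ to find
\begin{equation}\label{key}
\bn{\zeta-\xi}+\ve\bn{\zeta}\le C\ve+C\ve(t+\ve)\bn{W}.
\end{equation}

\subsubsection{The boundary term}
Let $\psi=N\cdot\zeta$, and define $G_1,G_2$ by \eqref{linbc}. On $\pa\Omega$ we have $q=b$, and $\|b\|_{C^1}\le C_0\ve$ by Sobolev's inequality. So $\tp q=-aN+O(\ve)$ there. Since $Q=T^Ib-\xi^k\tp_kq$,
\[
G_1=T^Ib+O\big(|\zeta-\xi|+\ve|\zeta|\big).
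\]
Next, $\pa_tN_k=-N_i\tp_k\pa_tx^i=-N_i\tp_kv^i+O(\ve)$ by \eqref{dx} and \eqref{c1}. Together with \eqref{zeta} this gives
\[
\pa_t\psi=N_i\big(T^Iv^i-\zeta^k\tp_kv^i\big)+O(\ve+\ve|\zeta|).
\]
Using \eqref{goodv}, $K-\oK=O(\ve)$ and $Q=a\psi+G_1$, we obtain
\[
G_2=O\big(|\psi|+|G_1|+|\mathcal R|+\ve+\ve|W|+|\zeta-\xi|+\ve|\zeta|\big).
\]
By \eqref{key} and Lemma \ref{data}(iii), these two formulas imply
\[
\bn{G_1}\le C\ve+C\ve(t+\ve)\bn{W},\qquad \bn{G_2}^2\le C\Big(\int_0^t\E\,ds+t+\ve^2+\ve^2\bn{W}^2\Big).
\]

\subsubsection{The energy bound}
We have $\E(0)\le C_0$ by Lemma \ref{data}(ii). Lemma \ref{energy} and \eqref{LW} now give
\[
\E(t)+\frac{\ve}{C_0}\bn{W}^2\le C_0+C(t+\ve)+C\int_0^t\E\,ds+C\ve\bn{W}+C\ve(t+\ve)\bn{W}^2 .
\]
For $t+\ve$ small the last two terms together are at most $\ve\bn{W}^2/C_0+C\ve$. By Gr\"onwall's inequality, $\E\le C_0$. Since $\|\xi\|_0\le C_0$ and $|\tp U|\le C_0$ by Lemma \ref{coeff}, we conclude that
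\begin{equation}\label{tang}
\|T^IU\|_0\le C_0 .
\end{equation}

\subsection{The curl estimate}
By \eqref{Ddef} and \eqref{dx}, $[D,\tp_i]=-(\tp_i\bar v^k)\tp_k$. Applying $\tp_i$ to $Dw_j=\bar\gamma^{-1}(\bar f_j-\tp_jq)$ therefore gives
\begin{equation}\label{Ddw}
D\tp_iw_j=-\bar\gamma^{-1}\tp_i\tp_jq+O_{r-1}(1).
\end{equation}
So $\curl w_{ij}=\tp_iw_j-\tp_jw_i$ satisfies $D\curl w=O_{r-1}(1)$. If $h=\pa^{\mathbf m}\curl w$ with $|\mathbf m|\le r-1$, then $h$ and $Dh$ are $O_0(1)$. Integrating $2h\cdot Dh$ by parts, we get
\[
\frac{d}{dt}\|h\|_0^2+\ve\int_{\pa\Omega}(\nu\cdot N)|h|^2\,dS\le C .
\]
The boundary term is nonnegative, and hence
\begin{equation}\label{curl}
\|\curl w\|_{r-1}\le C_0 .
\end{equation}

\subsection{The wave equation estimate for the highest time derivative}\label{sec:wave}
We next prove \eqref{tang} for $T^I=\pa_t^r$. If $\pa_t^{r+1}g$ is bounded, then $\|\bar f_0\|_r\le C$, the proof above applies as it stands, and this step can be skipped. Under \eqref{metric} alone we subtract off the term containing that derivative.

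Apply $D$ to the first equation in \eqref{dU} and use \eqref{Ddw} and \eqref{c3}:
\[
\big(\bar\alpha D^2+\bar\beta^iD\tp_i-\bar\gamma^{-1}\oK^{ij}\tp_i\tp_j\big)q=\pa_t\bar f_0+O_{r-1}(1).
\]
In the coordinates $(t,y)$, write the operator on the left as $H^{\mu\lambda}\pa_\mu\pa_\lambda+H^\mu\pa_\mu$ with $H^{\mu\lambda}$ symmetric. Then $H^{00}=\bar\alpha$, the spatial block $H^{jl}$ is uniformly negative definite for small $\ve$, and $\|H^{\mu\lambda}\|_{r-1}\le C_0$. The $H^\mu$ contain two derivatives of $x$, so $H^\mu,\pa_tH^\mu=O_{r-2}(1)$ by \eqref{c2}--\eqref{c3}. Applying $\pa_t^{r-1}$ gives
\[
H^{\mu\lambda}\pa_\mu\pa_\lambda\,\pa_t^{r-1}q=\pa_t^r\bar f_0+O_0(1).
\]
The part of $f_0$ containing $\pa_tg_\ve$ has the form $\kappa(g_\ve,U)\cdot\pa_tg_\ve$ with $\kappa$ smooth. Let $\Theta_k(t,y)$ be the value at $(t-\delta,y)$ of $\kappa\cdot(\pa_t^kg_\ve)(t,x)$. All derivatives of $g_\ve$ of order at most $r+1$, other than $\pa_t^{r+1}g_\ve$, are bounded by $C_0$. So with $\phi=\Theta_{r-1}/\bar\alpha$ the chain rule gives
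\[
\pa_t^r\bar f_0=\Theta_{r+1}+O_0(1),\qquad H^{\mu\lambda}\pa_\mu\pa_\lambda\phi=\Theta_{r+1}+O_0(1),\qquad |\pa\phi|\le C_0 .
\]
Thus $h=\pa_t^{r-1}q-\phi$ satisfies $H^{\mu\lambda}\pa_\mu\pa_\lambda h=O_0(1)$. Moreover $\bn{Th}\le C_0$ for $T\in\T$, since $q=b$ on $\pa\Omega$.

We use the standard multiplier for the Dirichlet problem. For a small constant $\tau>0$ let
\[
X=\pa_t-\tau\pa_\nu,\qquad J^\mu=2(Xh)H^{\mu\lambda}\pa_\lambda h-X^\mu H(dh,dh).
\]
Then $\pa_\mu J^\mu=2(Xh)H^{\mu\lambda}\pa_\mu\pa_\lambda h+O(|\pa h|^2)$ is bounded by $C$ in $L^1(\Omega)$. For $\tau=0$ we have $J^0=H^{00}(\pa_th)^2-H^{jl}\pa_jh\,\pa_lh$. We can therefore fix $\tau=1/C_0$ so that $J^0\ge|\pa h|^2/C_0$.

On $\pa\Omega$, the quadratic form $\nu_lJ^l$ takes the value $-\tau H(\nu,\nu)\ge1/C_0$ at $dh=\nu$. Hence $\nu_lJ^l\ge-C_0\sum_{T\in\T}|Th|^2$. The divergence theorem now gives $\|\pa h\|_0^2\le C_0+Ct$, so $\|\pa\pa_t^{r-1}q\|_0\le C_0$. Finally, applying $\pa_t^{r-1}$ to
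\[
\pa_tw_i=\bar\gamma^{-1}(\bar f_i-\tp_iq)-\ve\nu^k\tp_kw_i
\]
gives $\|\pa_t^rw\|_0\le C_0+C\ve$. So \eqref{tang} holds for all $|I|=r$.

\subsection{Control of the $L^2$ norms}
It remains to estimate the normal derivatives.

\begin{lemma}\label{pointwise}
For any $C^1$ function $W=(Q,Z)$ we have, pointwise,
\[
|\pa W|\le C_0\Big(|\cL W|+|\curl Z|+\sum_{T\in\T}|TW|\Big).
\]
\end{lemma}

\begin{proof}
It suffices to bound $\pa_\nu W$. Where $|\nu|\le1/2$, use $\nu^lS_l=(1-|\nu|^2)\pa_\nu$. Elsewhere $\oK(N,N)\ge1/C_0$. By the definition of $\cL$,
\[
|\tp Q|+|\oK^{ij}\tp_iZ_j|\le C_0\big(|\cL W|+|\pa_tW|+\ve|\pa W|\big).
\]
The operator $\tp_i-N_i\pa_\nu$ is a combination of the $S_l$. Up to tangential derivatives, the right-hand side of the identity
\[
\oK(N,N)\,\pa_\nu Z_j=\oK^{ik}N_k\big(N_i\pa_\nu Z_j-N_j\pa_\nu Z_i\big)+N_j\,\oK(N,\pa_\nu Z)
\]
is therefore a combination of $\curl Z$ and $\oK^{ij}\tp_iZ_j$. This proves the estimate with an extra term $C_0\ve|\pa W|$, which we absorb.
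\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
Let $M_k$ be the largest of the norms $\|\pa^{\mathbf m}T^JU\|_0$ with $|\mathbf m|=k$ and $|J|=r-k$. By \eqref{tang}, $M_0\le C_0$. For $k<r$ let $\cP=\pa^{\mathbf m}T^J$ with $|\mathbf m|=k$ and $|J|=r-1-k$. The commutators of $\cP$ with $\cL$, $\curl$ and $T\in\T$, applied to $U$, are bounded in $L^2$ by $C_0\|U\|_{r-1}\le C_0$. By \eqref{c2} and \eqref{curl},
\[
\|\cL\cP U\|_0+\|\curl\cP w\|_0\le C_0,\qquad \|T\cP U\|_0\le M_k+C_0 .
\]
Lemma \ref{pointwise} gives $M_{k+1}\le C_0(1+M_k)$. Hence $M_r\le C_0$, and together with \eqref{c1}--\eqref{c2} this proves the proposition.
\end{proof}

\section{Existence for the delayed and the original problems}\label{sec:exist}

\subsection{Existence for the delayed problem}
Take $R=2C_0$, with $C_0$ from Proposition \ref{uniform}, and take $T_0,\ve_0$ correspondingly small.

\begin{prop}\label{steps}
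For $0<\ve\le\ve_0$ the delayed problem has a smooth solution on $[-\delta,T_0]$, with $\|x\|_r+\|U\|_r\le R/2$ on $[0,T_0]$.
\end{prop}

\begin{proof}
Suppose we have such a solution up to a time $t_1<T_0$, as we do for $t_1=0$. Let $t_2=\min(t_1+\delta,T_0)$. Then $\oP$ and $x$ are determined and smooth on $[0,t_2]$, and they satisfy \eqref{c2}. So on $[0,t_2]$, \eqref{dU} is a linear symmetric system for $U$ with smooth coefficients and $A^0>0$.

Put $m=\ve\,\nu\cdot N>0$. The form \eqref{flux} is positive definite on the hyperplane $\{Q=0\}$. At $W=(1,-N/(m\bar\gamma))$ it equals
\[
m\bar\alpha+\bar\beta\cdot N-\oK(N,N)/(m\bar\gamma),
\]
which is negative for small $\ve$. The boundary matrix thus has three positive eigenvalues and one negative eigenvalue. In particular it is invertible, and $\{Q=0\}$ is a maximal nonnegative subspace.

Let $B$ be a smooth extension of $b-q^*$ from $\pa\Omega$ to $\overline\Omega$ which vanishes for $t$ near $0$. We look for $U=U^*+(B,0)+W$, where
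\[
\cL W=F-\cL\big(U^*+(B,0)\big),\qquad Q|_{\pa\Omega}=0,\qquad W(0)=0 .
\]
Since $\oP=\Phi^*$ on $[0,\delta]$, Lemma \ref{data}(ii) shows that $x-x^*$, and then the right-hand side of this equation, vanish to infinite order at $t=0$. Theorem \ref{linear} gives a smooth solution $U$ on $[0,t_2]$ which joins $U^*$ smoothly at $t=0$. By uniqueness it extends the solution on $[0,t_1]$.

The function $\|x\|_r+\|U\|_r$ is continuous in $t$. By Proposition \ref{uniform} it is at most $R/2$ as long as it has not exceeded $R$. So it is at most $R/2$ on $[0,t_2]$. We reach $T_0$ in finitely many steps.
\end{proof}

\subsection{Existence for the free boundary problem}
The solutions of Proposition \ref{steps} are bounded in $C^2([0,T_0]\times\overline\Omega)$. Along a sequence $\ve\to0$ they converge in $C^1$ to a limit $(x,U)$, which is bounded in $H^r(\Omega)$ uniformly in $t$. By \eqref{c1} and Lemma \ref{data}, the delayed coefficients converge uniformly to the coefficients $\Phi(t,x,U)$ of the metric $g$, and $b\to0$. So $(x,U)$ solves \eqref{lag} with $\ve=0$, $q|_{\pa\Omega}=0$ and initial value $(y,\mathring U)$.

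By \eqref{c2}, $x(t,\cdot)$ is $C^1$-close to the identity. It is therefore a diffeomorphism of $\overline\Omega$ onto the closure of a domain $\D_t$. Since $\tp$ maps $H^k(\Omega)$ to $H^{k-1}(\Omega)$ for $1\le k\le r$, the function $U\circ x^{-1}$ is bounded in $H^r(\D_t)$. The same holds for $u$ and $\rho$, which are smooth functions of $(g,U)$. We have obtained an $H^r$ solution.

Finally, $(x,U)$ stays within $Ct$ of its initial value in $C^1(\overline\Omega)$. By \eqref{taylor2}, the Taylor sign condition holds with $c/2$ if $T_0$ is small. For the same reason, if $q>0$ in $\Omega$ initially, then this remains true for small $T_0$.

\subsection{Uniqueness}
We first pass to Lagrangian coordinates. For any $H^r$ solution, the flow of $v$ consists of uniformly bi-Lipschitz maps $x(t,\cdot):\Omega\to\D_t$. So the Sobolev inequalities hold uniformly on $\D_t$. The space derivatives of $v$ and $U$ of orders $2$, $3$, $4$ are then bounded in $L^\infty$, $L^6$, $L^2$ respectively. Differentiating $\pa_tx=v(t,x)$ and using Gr\"onwall's inequality gives the same bounds for $x$, one order at a time. Hence, as a function of $y$, $(x,U)$ is bounded in $H^4(\Omega)$.

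Let $(x',U')$ be the solution constructed above, and mark the quantities formed from it by a prime. Let $(x,U)$ be another solution with the same data. It suffices to show that if they agree at some time, which we call $0$, then they agree slightly later. On a short interval the coefficients $\alpha,\gamma,K$ of both are positive, and by \eqref{lag} both are in $W^{2,\infty}$ in $(t,y)$. In this argument constants depend on the two solutions. Let $\cL$ be the operator of $(x,U)$, with $\ve=0$ and no delay. Put
\[
\xi=x'-x,\qquad Y=(\xi,U'-U),\qquad W=(Q,Z)=U'-U-\xi^k\tp'_kU',\qquad \psi=N'\cdot\xi .
\]
Then $|Y|$ is comparable to $|W|+|\xi|$, and $\pa_t\xi=v'-v=O(Y)$. The chain rule gives $\tp_iU'=\tp'_iU'+(\tp_i\xi^k)\tp_k'U'$, so
\[
\tp_iW=\tp'_iU'-\tp_iU+O(Y),\qquad \pa_tW=\pa_tU'-\pa_tU+O(Y).
\]
Subtracting the equations for $U$ and $U'$ and using $\Phi'-\Phi=O(Y)$, we get $\cL W=O(Y)$.

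On $\pa\Omega$ we have $q=q'=0$ and $\tp'q'=-a'N'$, so $Q=a'\psi$. By Taylor's formula for $v$ and \eqref{dv},
\[
\pa_t\psi=N'\cdot\big(v'-v-\xi^k\tp'_kv'\big)=K'(N',Z)+O(|Q|+|Y|^2)=K(N,Z)+G_2,
\]
where $G_2=O(|\psi|+|Y|^2+|Y||\pa_yY|)$. By the Sobolev, trace and interpolation inequalities, the quadratic terms are bounded in $L^2(\pa\Omega)$ by
\[
C\|Y\|_{H^2(\Omega)}^2\le C\|Y\|_{H^4(\Omega)}\|Y\|_0\le C\|Y\|_0 .
\]
Apply Lemma \ref{energy} with weight $a'$ and $G_1=0$, and use $\pa_t\xi=O(Y)$. This gives
\[
\E(t)+\|\xi(t)\|_0^2\le C\int_0^t\big(\E+\|\xi\|_0^2\big)\,ds .
\]
Hence $Y=0$. This completes the proof of Theorem \ref{main}. \qed

\appendix

\section{Products and commutators}

In this lemma $\cP$ is a product of at most $k$ vector fields, each of which is a coordinate derivative or belongs to $\T$. The implicit constants depend only on $\Omega$, $\nu$ and the orders.

\begin{lemma}\label{calculus}
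\begin{enumerate}
\item[(i)] If $l,m\ge k\ge0$ and $l+m\ge k+2$, then $\|fh\|_k\lesssim\|f\|_l\|h\|_m$.
\item[(ii)] If $k\ge3$, then $\|\cP(fh)-f\cP h\|_0\lesssim\|f\|_k\|h\|_{k-1}$.
\item[(iii)] Let $k\ge3$, and let $\Psi$ be smooth, with bounded derivatives up to order $k$ on the range of $Y$. Then $\|\Psi(Y)\|_k$ and $\|\cP(\Psi(Y))-\Psi'(Y)\cP Y\|_{L^2(\pa\Omega)}$ are bounded in terms of $\|\Psi\|_{W^{k,\infty}}$ and $\|Y\|_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In three dimensions $H^2\subset L^\infty$ and $H^1\subset L^4$. So $H^i\cdot H^j\subset L^2$ for nonnegative integers with $i+j\ge2$. This and the Leibniz rule give (i) and (ii).

In (iii), if $\cP$ has positive order, $\cP(\Psi(Y))-\Psi'(Y)\cP Y$ is a sum of bounded functions times products of at least two derivatives of $Y$. Their orders are positive and add up to at most $k$. Each factor is thus in $H^1$, and since $k\ge3$ all but at most one are in $H^2$. By (i) the product is in $H^1(\Omega)$, and hence in $L^2(\Omega)$ and $L^2(\pa\Omega)$.
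\end{proof}

\section{The linear problem and its data}

\subsection{Existence for the linear problem}
In the following classical theorem, existence and uniqueness in $L^2$ are due to Friedrichs \cite{F58} and Lax and Phillips \cite{LP60}. The regularity is proved by Rauch and Massey \cite{RM74}.

\begin{theorem}\label{linear}
Let $\Omega\subset\R^3$ be a smooth bounded domain with outward normal $\nu$. Let $\mathcal A^0,\dots,\mathcal A^3$ be smooth real symmetric $d\times d$ matrices on $[0,t_2]\times\overline\Omega$ with $\mathcal A^0>0$, and let $\mathcal B$ be a subspace of $\R^d$. Suppose that at each point of $[0,t_2]\times\pa\Omega$ the matrix $\nu_l\mathcal A^l$ is invertible, and that $\mathcal B$ is maximal among the subspaces on which its quadratic form is nonnegative. If $F$ is smooth and vanishes to infinite order at $t=0$, then the problem
\[
\mathcal A^0\pa_tW+\mathcal A^l\pa_{y^l}W=F,\qquad W|_{\pa\Omega}\in\mathcal B,\qquad W(0)=0,
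\]
has a unique solution $W\in C^\infty([0,t_2]\times\overline\Omega)$. It vanishes to infinite order at $t=0$.
\end{theorem}

\subsection{Construction of compatible data for the delayed problem}\label{sec:data}
\begin{proof}[Proof of Lemma \ref{data}]
The system \eqref{lag} can be solved for $\pa_t(x,U)$. It therefore determines $(x_k,U_k)=\pa_t^k(x,U)|_{t=0}$ from $x_0=y$ and $U_0$. By induction, $U_k$ and $x_{k+1}$ are finite sums of terms
\[
\ve^i\,\Psi\,\pa_y^{\mathbf m_1}U_0\cdots\pa_y^{\mathbf m_j}U_0,\qquad i,j\ge0,\qquad |\mathbf m_1|+\dots+|\mathbf m_j|\le k,
\]
where $\Psi$ is a smooth function of $y$, $U_0$ and the derivatives of the metric at $(0,y)$ of order at most $k$. As in Lemma \ref{calculus}, for $k\le r$ these terms are bounded in $H^{r-k}(\Omega)$ in terms of $\|U_0\|_{H^r}$ and the derivatives of the metric of order at most $r$. For $k\le r-1$, the derivatives of $g$ which enter contain at most $r-1$ time derivatives. By \eqref{metric} they are Lipschitz.

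First take $U_0=\mathring U$ and the metric $g$, and let $k\le r-1$. Then $q_k$ differs from its value at $\ve=0$ by at most $C_0\ve$ in $H^{r-k}(\Omega)$. That value vanishes on $\pa\Omega$ by \eqref{compat}. By the trace theorem,
\begin{equation}\label{traces}
\|q_k\|_{H^{r-k-1/2}(\pa\Omega)}\le C_0\ve,\qquad 0\le k\le r-1 .
\end{equation}

Now fix $\ve$. Approximate $\mathring U$ in $H^r$ by functions in $C^\infty(\overline\Omega)$, and mollify $g$ with kernels which average over strictly later times. The mollified metrics are defined for slightly negative $t$ and satisfy \eqref{metric} uniformly. The Lipschitz derivatives just mentioned converge uniformly, so the corresponding $q_k$ converge in $H^{r-k}(\Omega)$ for $k\le r-1$. We choose approximations $U_0$ and $g_\ve$ within $\ve$ of $\mathring U$ and $g$, in $H^r$ and $C^1$ respectively, for which \eqref{traces} holds with twice the constant. All the $x_k,U_k$ are now smooth. By Borel's lemma they are the time derivatives at $t=0$ of some $x^*,U^*\in C_c^\infty(\R\times\overline\Omega)$. This gives (i) and (ii).

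Let $\Gamma=(0,\infty)\times\pa\Omega$. The trace map $h\mapsto(\pa_t^kh|_{t=0})_{k<r}$ from $H^r(\Gamma)$ to $\prod_{k<r}H^{r-k-1/2}(\pa\Omega)$ has a bounded right inverse, and $C_c^\infty(\Gamma)$ is dense in its kernel \cite[Chapter 1]{LM72}. By \eqref{traces} there is $b_1$ with the same traces as $q^*|_\Gamma$ and $\|b_1\|_{H^r(\Gamma)}\le C_0\ve$. Choose $\varphi\in C_c^\infty(\Gamma)$ with $\|q^*-b_1-\varphi\|_{H^r(\Gamma)}\le\ve$. Then $b=q^*-\varphi$ satisfies (iii).
\end{proof}

\end{document}
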